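\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\hmu}{\hat\mu_n}
\newcommand{\hnu}{\hat\nu_n}
\DeclareMathOperator{\OT}{T}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\KL}{KL}
\newcommand{\EGW}{\GW_{k,\eps}}
\newcommand{\hEGW}{\widehat{\GW}_{k,\eps,n}}
\newcommand{\err}{\E\bigl|\hEGW-\EGW(\mu,\nu)\bigr|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
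\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assK}{Assumption (K)}
\newtheorem*{assM}{Assumption (MM)}

\begin{document}

\title{Lower Complexity Adaptation for the Entropic Gromov-Wasserstein Distance\\ between Arbitrary Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Gromov-Wasserstein (GW) distance is designed to compare arbitrary metric measure spaces, but the statistical theory of its entropic version has relied on algebraic identities for squared Euclidean distances. We develop this theory for all bounded measurable distortion kernels. For every regularization parameter $\eps>0$, the plug-in estimator converges at the rate $n^{-1/2}$ and has a limit law, without assumptions on dimension, smoothness, convexity or uniqueness. If one of two bounded metric spaces has dimension $s>2$, and the other is arbitrary, then the error is at most $n^{-1/2}(\eps\vee n^{-1/s})^{1-s/2}$ for all $\eps\in[0,1]$, up to a logarithmic factor. A minimax lower bound shows that this is optimal up to logarithms, jointly in $n$ and $\eps$, for every exponent $p\geq1$ of the distortion. For $s<2$ the optimal rate is $n^{-1/2}$, uniformly in $\eps$. The proofs need no dual formulation of the GW problem. They linearize it along the segment from the population measures to the empirical ones, and control the resulting data-dependent potentials by Gaussian comparison inequalities.
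\end{abstract}

\noindent\textit{Keywords}: Gromov-Wasserstein distance, entropic regularization, minimax rate, intrinsic dimension, limit law

\noindent\textit{MSC 2020 subject classification}: primary 49Q22, 62G20; secondary 62C20, 60F05

\section{Introduction}

Optimal transport (OT) compares two probability measures by means of a cost of moving mass from one to the other. For shapes, networks or data from different modalities there is often no such cost, and only distances within each object are meaningful. The Gromov-Wasserstein (GW) distance \citep{Memoli,Sturm} addresses this situation by searching for the coupling that distorts these distances least. In applications it is commonly regularized by entropy \citep{Peyre,Solomon} and evaluated on samples. This work determines how many samples are needed.

\subsection{Entropic Optimal Transport}

Let $\mu$ and $\nu$ be probability measures on Polish spaces $\XX$ and $\YY$, and write $\Pi(\mu,\nu)$ for their couplings. For $\pi\in\Pi(\mu,\nu)$ let $I(\pi)=\KL(\pi\mid\mu\otimes\nu)$. The entropic OT cost for a cost function $c$ and $\eps\geq0$ is
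\[
\OT_{c,\eps}(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}\int c\de\pi+\eps I(\pi).
\]
Suppose that the measures are replaced by the empirical measures $\hmu$ and $\hnu$ of two independent i.i.d.\ samples $X_1,\dots,X_n\sim\mu$ and $Y_1,\dots,Y_n\sim\nu$. The resulting error is well understood. For $\eps>0$ it is of order $n^{-1/2}$ \citep{Genevay,Mena}. This holds even for costs that are only bounded \citep{Rigollet}, for which a central limit theorem is also available \citep{GH23}. Moreover, the error is governed by the simpler of the two spaces. This principle of \emph{lower complexity adaptation} (LCA) is due to \citet{HSM} for $\eps=0$, and to \citet{Groppe} and \citet{Stromme} for $\eps>0$. The last two works give bounds of order $\eps^{-s/2}n^{-1/2}$, where $s$ is the smaller dimension. For more recent finite-sample bounds see \citet{GNS}. All these results concern a convex problem, for which duality is available.

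\subsection{Gromov-Wasserstein Distance}

For a kernel $k\colon(\XX\times\YY)^2\to\R$ define
\begin{equation}\label{eq:def}
\EGW(\mu,\nu)=\inf_{\pi\in\Pi(\mu,\nu)}J(\pi),\qquad J(\pi)=\iint k\de\pi\de\pi+\eps I(\pi),
\end{equation}
and consider the plug-in estimators
\begin{equation}\label{eq:est}
\hEGW\in\bigl\{\EGW(\hmu,\nu),\ \EGW(\mu,\hnu),\ \EGW(\hmu,\hnu)\bigr\}.
\end{equation}
The $p$-th power of the $(p,q)$-GW distance between metric measure spaces corresponds to
\begin{equation}\label{eq:pq}
k\bigl((x,y),(x',y')\bigr)=\bigl|d_\XX(x,x')^q-d_\YY(y,y')^q\bigr|^p .
\end{equation}
Other kernels give GW costs between weighted networks, costs with an added linear term, and $\OT_{c,\eps}$ itself.

The objective $J$ is in general neither convex nor concave. For Euclidean spaces and $p=q=2$, \citet{Zhang} expanded the square and wrote \eqref{eq:def} as a minimum of OT costs over a matrix parameter. They deduced sharp rates for $\eps=0$ and the rate $n^{-1/2}$ for $\eps>0$. In the same setting, \citet{Groppe} proved the LCA bound $\eps^{-s/2}n^{-1/2}$, with a constant that still depends on the larger dimension. Limit laws \citep{Rioux}, unbounded supports and minimax bounds \citep{Kato}, and parametric rates for other regularizers \citep{Li} have likewise been obtained for the Euclidean $(2,2)$ case. The representation has been extended to even exponents \citep{Paliy} and to the squared distortion of costs that are conditionally of negative type \citep{Houry}. It does not cover the geodesic distance of a general surface, the path metric of a graph, or the exponent $p=1$.

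\subsection{Contributions}

We show that the parametric rate, the LCA principle and the limit law all hold for \eqref{eq:def} with no algebraic structure of the kernel.

\emph{Rates.} For any measurable kernel with $|k|\leq1$, the error is $O(e^{20/\eps}n^{-1/2})$ (Corollary~\ref{cor:bounded}). The constant becomes polynomial in $1/\eps$ as soon as one space is finite-dimensional. For the kernel \eqref{eq:pq}, suppose that $\XX$ can be covered by $O(u^{-s})$ balls of radius $u$, with $s>2$, and let $\YY$ be any bounded Polish metric space. Then, for all $\eps\in[0,1]$,
\begin{equation}\label{eq:intro}
\err\lesssim n^{-1/2}\,r^{1-s/2}\sqrt{\log(4/r)},\qquad r=\eps\vee n^{-1/s}
\end{equation}
(Theorem~\ref{thm:mm}). The constant depends on $\YY$ only through its diameter. Even in the Euclidean $(2,2)$ case, this improves the GW bound of \citet{Groppe} by a factor $\eps$, up to the logarithm. Both statements are instances of Theorem~\ref{thm:main}.

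\emph{Optimality.} For $q=1$ and every $p\geq1$, no estimator improves on \eqref{eq:intro} over this class of spaces by more than a power of $\log n$ (Theorem~\ref{thm:lower}). In particular, the worst-case rate for $\eps=0$ is $n^{-1/s}$ up to logarithms even for $p=2$, in contrast with the rate $n^{-2/s}$ of the Euclidean $(2,2)$ case.

\emph{Limit law.} For $\eps>0$ and any bounded measurable kernel, the error multiplied by $\sqrt n$ converges in distribution to the infimum of a Gaussian process over the optimal plans (Theorem~\ref{thm:clt}).

The starting point is a stability bound (Proposition~\ref{prop:stab}). We move from one pair of marginals to another by many small steps of the method of \citet{FW}. Each step solves an entropic OT problem for the linearized cost, which is familiar from GW solvers \citep{Peyre}. The total error is then bounded by an empirical process over the potentials of these problems. These potentials depend on the sample, and their class need not be totally bounded in the uniform norm, so the covering argument of \citet{Groppe} does not apply. We use instead that near-optimal plans carry little mutual information, and we separate the scales above and below $\eps$ with the chain rule of \citet{Maurer}.

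\subsection{Concurrent Work}\label{sec:concurrent}

Convergence rates of unregularized GW distances, including general exponents $(p,q)$, are the subject of the recent preprints by \citet{LOWa,LOWb}. We have not compared hypotheses with these works in detail, and we claim no priority for upper bounds at $\eps=0$ between two finite-dimensional spaces. Our focus is on the regularized problem, on the joint dependence on $n$ and $\eps$, and on a second space without any structure.

For finite $\XX$ and $\eps=0$, sampling $\nu$ in \eqref{eq:def} amounts to sampling the variables of a dense constraint satisfaction problem with prescribed part sizes. For Max-Cut, the best known error bound was long $n^{-1/4}$ \citep{RV,MS}. The optimal order $n^{-1/2}$ has just been established \citep{Bender,Bei,He}. Corollary~\ref{cor:sd} is a result of the same type, and in that special case our argument may overlap with theirs.

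\subsection{Notation}

We write $\sP(\XX)$ for the Borel probability measures on $\XX$, $z=(x,y)$ for points of $\XX\times\YY$, and $\|\cdot\|_p$ for the $\ell^p$-norm of a vector. A plan $\pi\in\Pi(\mu,\nu)$ is \emph{$\eta$-optimal} if $J(\pi)\leq\EGW(\mu,\nu)+\eta$. For a subset $T$ of a Euclidean space and a standard Gaussian vector $g$, put
\[
G(T)=\E\sup_{t\in T}\langle g,t\rangle,\qquad\Gamma(T)=\E\sup_{t\in T}|\langle g,t\rangle| .
\]
The facts (G1)--(G4) about these quantities are listed in Appendix~\ref{app:gauss}.

\section{Entropic Gromov-Wasserstein Distance}

Section~\ref{sec:lin} reduces the statistical error to a Gaussian complexity, and Section~\ref{sec:lca} bounds that complexity. Proofs not given in the main text are in Appendix~\ref{app:proofs}.

\begin{assK}
The kernel $k$ is Borel measurable, $|k|\leq1$, and $k(z,z')=k(z',z)$.
\end{assK}

Only boundedness and measurability are restrictions, since symmetrizing $k$ does not change $J$ and $\GW_{ak,a\eps}=a\EGW$ for $a>0$.

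\subsection{Linearization and Complexity}\label{sec:lin}

We use the following known result on the linear problem.

\begin{theorem}[\citealp{DMG}; see also \citealp{Nutz}]\label{thm:dual}
Let $c$ be bounded and measurable, $\eps>0$, $\mu\in\sP(\XX)$ and $\nu\in\sP(\YY)$. There are bounded measurable functions $\phi,\psi$ such that, for all $x$ and $y$,
\begin{equation}\label{eq:schr}
\phi(x)=-\eps\log\int e^{(\psi-c(x,\cdot))/\eps}\de\nu,\qquad
\psi(y)=-\eps\log\int e^{(\phi-c(\cdot,y))/\eps}\de\mu .
\end{equation}
Any bounded pair that solves \eqref{eq:schr} almost everywhere equals $(\phi+a,\psi-a)$ almost everywhere for some $a\in\R$. The infimum $\OT_{c,\eps}(\mu,\nu)$ is attained and equals $\int\phi\de\mu+\int\psi\de\nu$. By weak duality, $\OT_{c,\eps}(\tilde\mu,\tilde\nu)\geq\int\phi\de\tilde\mu+\int\psi\de\tilde\nu$ whenever $\tilde\mu=\mu$ or $\tilde\nu=\nu$.
\end{theorem}

We call $\phi$ and $\psi$ the first and second \emph{potential} of $(c,\mu,\nu)$. Define the linearized cost of a plan $\pi$ and a pseudometric on $\XX$ by
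\[
c_\pi(z)=2\int k(z,z')\,\pi(\mathrm dz'),\qquad
d_k(x,\tilde x)=\sup_{y,z'}\bigl|k((x,y),z')-k((\tilde x,y),z')\bigr| .
\]
By \eqref{eq:schr}, any first potential for a cost $c_\pi$ is $2$-Lipschitz with respect to $d_k\leq2$. We normalize it to vanish at a chosen point, so that $|\phi|\leq4$ and $|\psi|\leq6$.

\begin{proposition}[Stability bound]\label{prop:stab}
Let (K) hold and let $\eps,\eta>0$. For $\mu_0,\mu_1\in\sP(\XX)$ and $\nu_0,\nu_1\in\sP(\YY)$ put $\mu_t=(1-t)\mu_0+t\mu_1$ and $\nu_t=(1-t)\nu_0+t\nu_1$. Then
\[
\EGW(\mu_1,\nu_1)-\EGW(\mu_0,\nu_0)\leq\sup_{t,\pi}\left[\int\phi_{t,\pi}\de(\mu_1-\mu_0)+\int\psi_{t,\pi}\de(\nu_1-\nu_0)\right].
\]
The supremum is over $t\in[0,1]$ and $\eta$-optimal $\pi\in\Pi(\mu_t,\nu_t)$. Here $\phi_{t,\pi}$ is the first potential of $(c_\pi,\mu_1,\nu_t)$ and $\psi_{t,\pi}$ is the second potential of $(c_\pi,\mu_t,\nu_1)$.
\end{proposition}

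When an endpoint is an empirical measure, these potentials depend on the sample. We handle this by the symmetrization device for data-dependent classes \citep[cf.][]{Cannon}.

\begin{lemma}[Symmetrization]\label{lem:sym}
Let $\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n'$ be i.i.d.\ with law $P$, let $P_n,P_n'$ be the empirical measures of the two halves, and put $\rho=(P+P_n+P_n')/3$. Let $\sF_n$ be a class of functions determined by $\xi_1,\dots,\xi_n$. Suppose that $\sF_n\subseteq\sF(\rho)$ for a uniformly bounded class $\sF(\rho)$ determined by $\rho$. Then
\[
\E\sup_{f\in\sF_n}\left|\int f\de(P_n-P)\right|\leq\frac{\sqrt{2\pi}}{n}\,\E\,\Gamma\bigl(\{(f(\xi_i))_{i\leq n}:f\in\sF(\rho)\}\bigr).
\]
\end{lemma}

The next lemma is a standard change-of-measure estimate. It takes the place of a covering bound for the linearized costs.

\begin{lemma}[Change of measure]\label{lem:dv}
Let $\lambda$ be a probability measure, and let $Z(v)=\sup_{t\in T_v}|\langle g,t\rangle|$ be measurable in $(g,v)$. If $\Gamma(T_v)\leq m$ and $\|t\|_2\leq\sigma$ for all $v$ and $t\in T_v$, then
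\[
\E\sup_{Q:\,\KL(Q\mid\lambda)\leq H}\int Z^2\de Q\lesssim m^2+\sigma^2(1+H)
\]
with a universal constant. If each $T_v$ is a single point, one may take $m=\sigma$.
\end{lemma}

\begin{remark}[Measurability]
Regard the sample indices as additional atoms. Then the classes $\sF(\rho)$ used below are parametrized by densities and bounded functions on fixed measure spaces. These parameter sets are separable in $L^1$ and the functionals are continuous on them, so the suprema are countable. Other suprema are only bounded from above, and outer expectations may be used for them.
\end{remark}

\subsection{Lower Complexity Adaptation}\label{sec:lca}

Let $N_k(u)$ be the least number of Borel sets of $d_k$-diameter at most $u$ that partition $\XX$. Note that $N_k(2)=1$ for every kernel.

\begin{theorem}[General LCA]\label{thm:main}
Let (K) hold. Let $\delta\in(0,2]$, $K\geq1$ and $s\geq0$ be such that $N_k(u)\leq K(2/u)^s$ for all $u\in[\delta,2]$, and put
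\[
B=\sqrt{K\log(2K)}\cdot\begin{cases}1&s<2,\\ \log^2(4/\delta)&s=2,\\ \delta^{1-s/2}\sqrt{\log(4/\delta)}&s>2.\end{cases}
\]
Then, for all $\mu\in\sP(\XX)$, $\nu\in\sP(\YY)$ and each estimator in \eqref{eq:est},
\begin{align}
\err&\lesssim\delta+Bn^{-1/2}&&\text{for all }\eps\geq0,\label{eq:main0}\\
\err&\lesssim e^{10\delta/\eps}Bn^{-1/2}&&\text{for all }\eps>0.\label{eq:main1}
\end{align}
The implicit constants depend only on $s$.
\end{theorem}

Nothing is assumed about $\YY$, or about $\XX$ at scales below $\delta$. The two spaces may be interchanged, so the simpler one determines the bound.

\begin{proof}
\emph{Step 1: Reduction.} Put $\delta_l=2^l\delta$ and $N_l=K(4/\delta_l)^s$, and let $L\geq0$ be the first index with $\delta_L\geq2$. Choose a minimal partition of $\XX$ at each scale $\delta_l$. Let $S_0$ contain one point from each cell at scale $\delta_0$. Write $\XX_a$ for the cell of $a\in S_0$, and put $\bar x=a$ for $x\in\XX_a$. Given $S_l$, let $S_{l+1}$ contain one point of $S_l$ from each cell at scale $\delta_{l+1}$ that meets $S_l$. This point is the parent $a^+$ of every $a\in S_l$ in that cell. Then $S_L$ is a single point $o$, at which we normalize first potentials. Denote by $x^{(l)}\in S_l$ the ancestor of $\bar x$. With $\omega=\delta$ we have
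\begin{equation}\label{eq:tree}
|S_l|\leq N_l,\qquad d_k(a,a^+)\leq2\delta_l\quad(a\in S_l,\ l<L),\qquad d_k(x,\bar x)\leq\omega .
\end{equation}
We will prove that, for $\eps>0$ and any kernel that satisfies (K) and \eqref{eq:tree} with some $\omega\in[0,\delta]$,
\begin{equation}\label{eq:goal}
\err\lesssim\kappa^5Bn^{-1/2},\qquad\kappa=e^{2\omega/\eps}.
\end{equation}
For $\omega=\delta$ this is \eqref{eq:main1}. The kernel $\bar k(z,z')=k((\bar x,y),(\bar x',y'))$ satisfies \eqref{eq:tree} with $\omega=0$, and $|k-\bar k|\leq2\delta$. This gives \eqref{eq:main0} for $\eps>0$. The case $\eps=0$ follows by taking a limit, because the plan $\bar\pi$ of Step~2 shows that $0\leq\GW_{\bar k,\eps}-\GW_{\bar k,0}\leq\eps\log N_0$.

By the triangle inequality and independence of the samples, it suffices to prove \eqref{eq:goal} for the two one-sample estimators. For later use, put $b_l=\delta_l^{1-s/2}\sqrt{K\log(2K)\log(8/\delta_l)}$. Elementary summation gives
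\begin{equation}\label{eq:sums}
\sqrt{N_l}\sum_{j\leq l}\delta_j\sqrt{\log(2N_j)}\lesssim b_l,\qquad\sum_{l\leq L}b_l\leq\Bigl(\sum_{l\leq L}b_l^{2/3}\Bigr)^{3/2}\lesssim B .
\end{equation}

\emph{Step 2: Near-optimal plans carry little information.} Let $\pi$ be any plan, with first marginal $\tilde\mu$, and put $\bar\pi=\sum_a\tilde\mu(\cdot\mid\XX_a)\otimes\pi(\XX_a\times\cdot)$. The two plans have the same marginals and give the same law to $(\bar x,y)$. Their quadratic terms therefore differ by at most $4\omega$. Also $I(\bar\pi)\leq\log N_0$. Hence every $\eps$-optimal plan, for any marginals, satisfies $I(\pi)\leq\log N_0+4\omega/\eps+1$. If one marginal of $\pi$ is at most $3\rho$, and $\lambda$ is the product of $\rho$ with the other marginal, it follows that
\begin{equation}\label{eq:H}
\KL(\pi\mid\lambda)\leq H:=\log(3N_0)+4\omega/\eps+1 .
\end{equation}
Note that
\begin{equation}\label{eq:HB}
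\omega\sqrt H\lesssim\kappa\delta\sqrt{\log(2N_0)},\qquad\omega\sqrt{HN_0}\lesssim\kappa B .
\end{equation}
Put $\beta_\pi(x,y)=c_\pi(x,y)-c_\pi(\bar x,y)$ and $e_\pi=\eps(e^{-\beta_\pi/\eps}-1)$. The number $\beta_\pi(z)$ is the $\pi$-integral of a fixed function bounded by $2\omega$. The map $t\mapsto\eps(e^{-t/\eps}-1)$ is $\kappa$-Lipschitz on $[-2\omega,2\omega]$, so $|e_\pi|\leq2\kappa\omega$. Lemma~\ref{lem:dv} and contraction (G1) now give, for any fixed $\lambda$, points $z_i$ and weights $w_i$,
\begin{equation}\label{eq:fine}
\E\sup_{\KL(\pi\mid\lambda)\leq H}\Bigl|\sum_ig_iw_ie_\pi(z_i)\Bigr|\lesssim\kappa\omega\sqrt H\,\|w\|_2 .
\end{equation}

\emph{Step 3: Sampling $\mu$.} Apply Proposition~\ref{prop:stab} in both directions, with $\eta=\eps$. The error of $\EGW(\hmu,\nu)$ is at most $\sup|\int\phi\de(\hmu-\mu)|$. Here $(\phi,\psi)$ are the potentials of $(c_\pi,\tilde\mu,\nu)$ with $\tilde\mu\in\{\mu,\hmu\}$, and $\pi$ is $\eps$-optimal with first marginal on the segment $[\mu,\hmu]$.

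Split $\phi(x)$ into $\phi(\bar x)$ and $\phi(x)-\phi(\bar x)$. By telescoping along the tree, the first part contributes at most
\[
\sum_{l<L}4\delta_l\sum_{a\in S_l}\bigl|(\hmu-\mu)\{x:x^{(l)}=a\}\bigr| ,
\]
whose mean is at most $4\sum_l\delta_l\sqrt{N_l/n}\lesssim Bn^{-1/2}$.

We treat the second part cell by cell, ignoring $\mu$-null cells. A cell with $\hmu(\XX_a)<\mu(\XX_a)/2$ contributes at most $6\omega|(\hmu-\mu)(\XX_a)|$. The sum of these terms has mean at most $6\omega\sqrt{N_0/n}$. For any other cell, consider the probability measure $Q_a=e^{(\phi(a)+\psi-c_\pi(a,\cdot))/\eps}\nu$. The two equations in \eqref{eq:schr} give, respectively,
\[
\phi(x)-\phi(a)=-\eps\log\Bigl(1+\frac1\eps\int e_\pi(x,\cdot)\de Q_a\Bigr)\quad(x\in\XX_a),
\qquad 1\geq\frac{\tilde\mu(\XX_a)}{\kappa^2}\,\frac{\mathrm dQ_a}{\mathrm d\nu}.
\]
In particular, $\KL(Q_a\mid\nu)\leq H_a:=\log(2\kappa^2/\mu(\XX_a))$.

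Apply Lemma~\ref{lem:sym} to all functions on $\XX_a$ of the displayed form with $\KL(\pi\mid\rho\otimes\nu)\leq H$ and $\KL(Q_a\mid\nu)\leq H_a$. The argument of the logarithm is at least $1/\kappa$, so (G1) removes the logarithm at the price of a factor $2\kappa$. Then use Lemma~\ref{lem:dv} with $Z(y)=\sup_\pi|\sum_{i:X_i\in\XX_a}g_ie_\pi(X_i,y)|$, whose mean is bounded by \eqref{eq:fine}. The expected contribution of the cell is at most a constant times $\kappa^2\omega\sqrt{(H+H_a)\mu(\XX_a)/n}$. Since $\sum_a\mu(\XX_a)H_a\leq\log(2\kappa^2N_0)\leq H$, the Cauchy-Schwarz inequality bounds the sum over cells by a constant times $\kappa^2\omega\sqrt{HN_0/n}$. By \eqref{eq:HB}, this proves \eqref{eq:goal} for $\EGW(\hmu,\nu)$.

\emph{Step 4: Sampling $\nu$.} By Proposition~\ref{prop:stab}, Lemma~\ref{lem:sym} and \eqref{eq:H}, it suffices to prove the following for fixed $y_1,\dots,y_n\in\YY$ and $\rho\in\sP(\YY)$. Let $\Theta$ be a finite set of pairs $\theta=(\pi,\phi)$ such that $\KL(\pi\mid\mu\otimes\rho)\leq H$, the second marginal of $\pi$ is at most $3\rho$, and $\phi$ is measurable and $2$-Lipschitz for $d_k$ with $\phi(o)=0$. Then the vectors $\Psi^\theta$ with entries
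\[
\Psi_i^\theta=-\eps\log\int e^{(\phi-c_\pi(\cdot,y_i))/\eps}\de\mu
\]
satisfy $\Gamma(\{\Psi^\theta\})\lesssim\kappa^5B\sqrt n$.

For $a\in S_0$ define
\begin{align*}
u_i^\theta(a)&=c_\pi(a,y_i)-\phi(a),&
\bar\Psi_i^\theta&=-\eps\log\sum_a\mu(\XX_a)e^{-u_i^\theta(a)/\eps},\\
P_i^\theta(a)&=\mu(\XX_a)e^{(\bar\Psi_i^\theta-u_i^\theta(a))/\eps},&
W_i^\theta(a)&=\eps\int\bigl(e^{(\phi-\phi(a)-\beta_\pi(\cdot,y_i))/\eps}-1\bigr)\de\mu(\cdot\mid\XX_a),
\end{align*}
with $W_i^\theta(a)=0$ on null cells. Each $P_i^\theta$ is a probability vector, and
\[
\Psi_i^\theta=\bar\Psi_i^\theta-\eps\log\bigl(1+\langle P_i^\theta,W_i^\theta\rangle/\eps\bigr).
\]
The argument of the logarithm is at least $\kappa^{-2}$. Hence (G1) yields
\begin{equation}\label{eq:split}
\Gamma(\{\Psi^\theta\})\leq\Gamma(\{\bar\Psi^\theta\})+2\kappa^2\,\Gamma\bigl(\{(\langle P_i^\theta,W_i^\theta\rangle)_i\}\bigr).
\end{equation}

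\emph{Step 5: Scales above $\delta$.} We construct a map $V$ from $\Theta$ to a Euclidean space with
\begin{equation}\label{eq:V}
\sum_i\|u_i^\theta-u_i^{\theta'}\|_\infty^2\leq\|V(\theta)-V(\theta')\|_2^2,\qquad G(V(\Theta))\lesssim\kappa B\sqrt n .
\end{equation}
For a function $f$ on $S_0$, let $D_lf=(f(a)-f(a^+))_{a\in S_l}$ for $l<L$, and let $D_Lf=f(o)$. Then $\|f\|_\infty\leq\sum_l\|D_lf\|_\infty$. The vectors $D_l\phi$ lie in $[-4\delta_l,4\delta_l]^{S_l}$. Let $v_l$ be the map that Lemma~\ref{lem:cube} provides for them. With $\alpha_l=b_l^{2/3}/\sum_jb_j^{2/3}$, let $V(\theta)$ be the concatenation over $l\leq L$ of the vectors
\[
\sqrt{2/\alpha_l}\,\bigl(D_lc_\pi(\cdot,y_i)\bigr)_{i\leq n}\qquad\text{and}\qquad\sqrt{2n/\alpha_l}\;v_l(D_l\phi).
\]
The first inequality in \eqref{eq:V} follows from the Cauchy-Schwarz inequality, as $\sum_l\alpha_l=1$.

For the second, note that the inner product of $(D_lc_\pi(\cdot,y_i))_i$ with a standard Gaussian vector $(g_i)_i$, where $g_i\in\R^{S_l}$, equals $\int Z_l\de\pi$ for
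\[
Z_l(z')=2\sum_i\bigl\langle g_i,D_lk((\cdot,y_i),z')\bigr\rangle .
\]
This is a centered Gaussian variable with standard deviation at most $4\delta_l\sqrt{nN_l}$. By symmetry of $k$, the increment $Z_l(x,y)-Z_l(\tilde x,y)$ has standard deviation at most $4d_k(x,\tilde x)\sqrt{nN_l}$. Write
\[
Z_l(x,y)=Z_l(x^{(l)},y)+\sum_{j<l}\bigl[Z_l(x^{(j)},y)-Z_l(x^{(j+1)},y)\bigr]+\bigl[Z_l(x,y)-Z_l(\bar x,y)\bigr].
\]
For fixed $y$, the first term ranges over at most $N_l$ Gaussian variables as $x$ varies, and the $j$-th summand over at most $N_j$. We bound each of these terms by its maximum modulus over $x$, integrate against $3\rho$, and use (G3). For the last term we use Lemma~\ref{lem:dv}. With \eqref{eq:sums} and \eqref{eq:HB} this gives
\[
\E\sup_\pi\int Z_l\de\pi\lesssim\sqrt{nN_l}\Bigl(\sum_{j\leq l}\delta_j\sqrt{\log(2N_j)}+\omega\sqrt H\Bigr)\lesssim\kappa b_l\sqrt n .
\]
The vectors $v_l(D_l\phi)$ form a set with $G\lesssim\delta_l\sqrt{N_l}\lesssim b_l$. Therefore $G(V(\Theta))\lesssim\kappa\sqrt n\sum_lb_l/\sqrt{\alpha_l}$, and \eqref{eq:sums} completes the proof of \eqref{eq:V}.

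The number $\bar\Psi_i^\theta$ is bounded by $6$ and is a $1$-Lipschitz function of $u_i^\theta$ for $\|\cdot\|_\infty$. So \eqref{eq:V} and (G2) give $\Gamma(\{\bar\Psi^\theta\})\lesssim\kappa B\sqrt n$.

\emph{Step 6: Scales below $\delta$.} On $\XX_a$ put $h=e^{(\phi-\phi(a))/\eps}\in[1/\kappa,\kappa]$. Then
\[
W_i^\theta(a)=\int h\,e_\pi(\cdot,y_i)\de\mu(\cdot\mid\XX_a)+\eps\int(h-1)\de\mu(\cdot\mid\XX_a).
\]
The last term does not depend on $i$ and is bounded by $2\kappa\omega$. In the first term we bound $h$ by $\kappa$ and apply \eqref{eq:fine} under the integral. For any fixed vectors $w_i\in\R^{S_0}$ we obtain
\begin{equation}\label{eq:W}
\begin{aligned}
\E\sup_\theta\Bigl|\sum_ig_i\langle w_i,W_i^\theta\rangle\Bigr|
&\lesssim\kappa^2\omega\sqrt H\sum_a\Bigl(\sum_iw_i(a)^2\Bigr)^{1/2}\\
&\leq\kappa^2\omega\sqrt{HN_0}\Bigl(\sum_i\|w_i\|_1^2\Bigr)^{1/2}
\lesssim\kappa^3B\Bigl(\sum_i\|w_i\|_1^2\Bigr)^{1/2}.
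\end{aligned}
\end{equation}

It remains to replace the fixed $w_i$ by the varying $P_i^\theta$. Put $\tau=\eps\sqrt n$. The Gaussian kernel is positive definite, so there are points $t_\theta$ in a Euclidean space with
\[
\|t_\theta-t_{\theta'}\|_2^2=\tau^2\bigl(1-e^{-\|V(\theta)-V(\theta')\|_2^2/\tau^2}\bigr).
\]
The set $T=\{t_\theta\}$ has diameter at most $\tau$, and $G(T)\leq G(V(\Theta))$ by (G2). Differentiating $P_i^\theta$ with respect to $u_i^\theta$ shows that $\|P_i^\theta-P_i^{\theta'}\|_1\leq2\min\{1,\|u_i^\theta-u_i^{\theta'}\|_\infty/\eps\}$. Consequently,
\begin{equation}\label{eq:P}
\Bigl(\sum_i\|P_i^\theta-P_i^{\theta'}\|_1^2\Bigr)^{1/2}\leq\frac2\eps\min\bigl\{\tau,\|V(\theta)-V(\theta')\|_2\bigr\}\leq\frac3\eps\|t_\theta-t_{\theta'}\|_2 .
\end{equation}
In particular, $t_\theta$ determines $P^\theta$. Let $F$ be the class of maps $t_\theta\mapsto\pm(\langle P_i^\theta,W_i^\vartheta\rangle)_i$ on $T$, indexed by $\vartheta\in\Theta$ and the sign. We apply the chain rule (G4). From $|W_i^\vartheta(a)|\leq\eps\kappa^2$ and \eqref{eq:P} we get $\mathrm{Lip}(F)\leq3\kappa^2$. From \eqref{eq:W} and \eqref{eq:P} we get $R(F)\lesssim\kappa^3B/\eps$. From \eqref{eq:W} alone we get $G(F(t))\lesssim\kappa^3B\sqrt n$ for each $t\in T$. Hence
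\[
\Gamma\bigl(\{(\langle P_i^\theta,W_i^\theta\rangle)_i\}\bigr)\leq G(F(T))\lesssim\kappa^2\cdot\kappa B\sqrt n+\tau\cdot\frac{\kappa^3B}\eps+\kappa^3B\sqrt n\lesssim\kappa^3B\sqrt n .
\]
Together with \eqref{eq:split} and Step~5, this proves \eqref{eq:goal} for $\EGW(\mu,\hnu)$.
\end{proof}

\section{Sample Complexity}

We now specialize Theorem~\ref{thm:main}. The upper bounds below hold for all $\mu\in\sP(\XX)$, all $\nu\in\sP(\YY)$ and each estimator in \eqref{eq:est}.

\subsection{Bounded Kernel}

Take $s=0$ in \eqref{eq:main1}, first with $(\delta,K)=(2,1)$ and then with $(\delta,K)=(\eps\wedge2,N_k(\eps))$.

\begin{corollary}[Parametric rate]\label{cor:bounded}
Under (K), for every $\eps>0$ and with a universal constant,
\[
\err\lesssim\min\Bigl\{e^{20/\eps},\ \sqrt{N_k(\eps)\log(2N_k(\eps))}\Bigr\}\,n^{-1/2}.
\]
\end{corollary}

The two terms are non-convex counterparts of the bounds of \citet{Rigollet} and \citet{Stromme} for entropic OT.

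\subsection{Semi-Discrete}

If $\XX$ is finite, we may take $s=0$ and let $\delta\to0$ in \eqref{eq:main0}.

\begin{corollary}[Semi-discrete LCA]\label{cor:sd}
Let (K) hold and let $\XX$ have $N$ points. Then, for every $\eps\geq0$ and with a universal constant,
\[
\err\lesssim\sqrt{N\log(2N)}\,n^{-1/2}.
\]
\end{corollary}

For example, let $\mu$ be uniform on two points and $k=-\mathbf 1\{x\neq x'\}w(y,y')$ for a graphon $w$. Then $-\GW_{k,0}(\mu,\nu)$ is the maximum bisection density of $w$, which explains the connection made in Section~\ref{sec:concurrent}.

\subsection{Metric Measure Spaces}

\begin{assM}
The Polish metric spaces $(\XX,d_\XX)$ and $(\YY,d_\YY)$ have diameter at most $1$, and $k$ is given by \eqref{eq:pq} with $p,q\geq1$. There are $A\geq1$ and $s>0$ such that, for every $u\in(0,1]$, the space $\XX$ is covered by at most $Au^{-s}$ closed balls of radius $u$.
\end{assM}

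After rescaling, $\XX$ may be any compact connected $s$-dimensional Riemannian manifold with its geodesic distance.

\begin{theorem}[Metric LCA]\label{thm:mm}
Let (MM) hold, let $\eps\in[0,1]$ and put $r=\eps\vee n^{-1/s}$. Then
\[
\err\lesssim n^{-1/2}\begin{cases}1&s<2,\\ \log^2(4/r)&s=2,\\ r^{1-s/2}\sqrt{\log(4/r)}&s>2,\end{cases}
\]
with a constant that depends only on $p$, $q$, $s$ and $A$.
\end{theorem}

\begin{proof}
We have $d_k\leq pq\,d_\XX$, so $N_k(u)\leq A(pq)^s(2/u)^s$ for $u\leq2$. Apply Theorem~\ref{thm:main} with $\delta=r$. If $r=\eps$, use \eqref{eq:main1}. Otherwise use \eqref{eq:main0} and the identity $r=n^{-1/2}r^{1-s/2}$.
\end{proof}

\subsection{Lower Bound}

Up to logarithms, Theorem~\ref{thm:mm} cannot be improved, even by an estimator that knows both metric spaces.

\begin{theorem}[Minimax lower bound]\label{thm:lower}
Let $p\geq1$, $q=1$ and $s>0$. For all $n\geq2$ and $\eps\in[0,1]$ there are finite metric spaces that satisfy (MM) with $A=1$ and for which
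\[
\inf_{\widehat{\GW}}\ \sup_{\mu,\nu}\ \E\bigl|\widehat{\GW}-\EGW(\mu,\nu)\bigr|\gtrsim n^{-1/2}\max\Bigl\{1,\ \frac{r^{1-s/2}}{(\log n)^{1+s/2}}\Bigr\}.
\]
Here $r=\eps\vee n^{-1/s}$, the infimum is over all measurable functions of the two samples, and the constant depends only on $p$ and $s$.
\end{theorem}

\section{Distributional Limit}

Let $\Pi^*$ be the set of minimizers in \eqref{eq:def}. For $\pi\in\Pi^*$, let $(\phi_\pi,\psi_\pi)$ be the potentials of $(c_\pi,\mu,\nu)$. The next result extends the central limit theorem of \citet{GH23} for the entropic OT cost to the non-convex problem.

\begin{theorem}[Limit law]\label{thm:clt}
Let (K) hold and let $\eps>0$. For all $\mu\in\sP(\XX)$ and $\nu\in\sP(\YY)$, the set $\Pi^*$ is nonempty and
\[
\sqrt n\,\bigl[\EGW(\hmu,\hnu)-\EGW(\mu,\nu)\bigr]\ \xrightarrow{\ d\ }\ \inf_{\pi\in\Pi^*}\GG(\pi).
\]
Here $\GG$ is a tight centered Gaussian process in $\ell^\infty(\Pi^*)$ with covariance $\mathrm{Cov}_\mu(\phi_\pi,\phi_{\pi'})+\mathrm{Cov}_\nu(\psi_\pi,\psi_{\pi'})$. If the minimizer is unique, the limit is centered normal.
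\end{theorem}

\section{Discussion}

In the worst case over metric measure spaces, estimating the GW cost requires resolving the simpler space down to the scale $\eps\vee n^{-1/s}$. The complexity of the other space does not matter, and neither does the lack of convexity.

Several questions remain. For $s\geq2$ our upper and lower bounds differ by logarithmic factors. The spaces in Theorem~\ref{thm:lower} depend on $n$ and $\eps$, and particular spaces can allow faster rates. In particular, we use only Lipschitz regularity and do not recover the rate $n^{-2/s}$ that \citet{Zhang} obtain for the Euclidean $(2,2)$ case at $\eps=0$. We have not treated unbounded kernels or dependent samples. Finally, the results concern the global minimum in \eqref{eq:def}, which local solvers need not find.

\appendix

\section{Omitted Proofs}\label{app:proofs}

\subsection{Linearization and Complexity}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
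Let $\Delta$ be the supremum, which is finite, and put $v(t)=\EGW(\mu_t,\nu_t)$. Fix $\gamma\in(0,1)$ with $\gamma^2\leq\eta$. For $t<1$ choose a $\gamma^2$-optimal $\pi\in\Pi(\mu_t,\nu_t)$, and abbreviate $\OT=\OT_{c_\pi,\eps}$. Let $\pi'$ and $\pi''$ attain $\OT(\mu_1,\nu_t)$ and $\OT(\mu_t,\nu_1)$. Put
\[
\pi_\gamma=(1-\gamma)^2\pi+\gamma(1-\gamma)(\pi'+\pi'')+\gamma^2\mu_1\otimes\nu_1,\qquad t'=t+\gamma(1-t).
\]
Then $\pi_\gamma\in\Pi(\mu_{t'},\nu_{t'})$. The same mixture of the four corresponding product measures equals $\mu_{t'}\otimes\nu_{t'}$. Joint convexity of $\KL$ therefore gives
\[
I(\pi_\gamma)\leq(1-\gamma)^2I(\pi)+\gamma(1-\gamma)\bigl(I(\pi')+I(\pi'')\bigr).
\]
The signed measure $\pi_\gamma-\pi$ has total variation norm at most $4\gamma$, so
\[
\iint k\de\pi_\gamma\de\pi_\gamma\leq\iint k\de\pi\de\pi+\int c_\pi\de(\pi_\gamma-\pi)+16\gamma^2 .
\]
Combine these bounds with $|c_\pi|\leq2$ and $\int c_\pi\de\pi+\eps I(\pi)\geq\OT(\mu_t,\nu_t)$ to get
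\[
v(t')\leq v(t)+\gamma(1-\gamma)\bigl[\OT(\mu_1,\nu_t)+\OT(\mu_t,\nu_1)-2\OT(\mu_t,\nu_t)\bigr]+21\gamma^2 .
\]
By Theorem~\ref{thm:dual}, the bracket is at most $\int\phi_{t,\pi}\de(\mu_1-\mu_t)+\int\psi_{t,\pi}\de(\nu_1-\nu_t)\leq(1-t)\Delta$. Thus $v(t')\leq v(t)+(1-\gamma)(t'-t)\Delta+21\gamma^2$. Starting from $t=0$, we reach $t_j=1-(1-\gamma)^j$ after $j$ steps, and
\[
v(t_j)\leq v(0)+(1-\gamma)t_j\Delta+21j\gamma^2 .
\]
For $j=\lceil\gamma^{-3/2}\rceil$ and $\gamma\to0$, we have $t_j\to1$ and $j\gamma^2\to0$.

It remains to show that $v(1)\leq v(t)+8(1-t)$. Let $(X,Y)$ have any law in $\Pi(\mu_t,\nu_t)$. Keep $X$ with probability $t\,\frac{\mathrm d\mu_1}{\mathrm d\mu_t}(X)$, and otherwise replace it by an independent draw from $\mu_1$. Treat $Y$ in the same way, independently. The new law lies in $\Pi(\mu_1,\nu_1)$, and $I$ has not increased, by the data processing inequality. The pair was changed with probability at most $2(1-t)$, so the quadratic term changed by at most $8(1-t)$.
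\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
Apply Jensen's inequality conditionally on $\xi_1,\dots,\xi_n$, and then enlarge the class. This bounds the left-hand side by $\E\sup_{f\in\sF(\rho)}|\int f\de(P_n-P_n')|$. Exchanging $\xi_i$ and $\xi_i'$ leaves $\rho$ unchanged. Hence this expectation is at most $\frac2n\E\sup_{f\in\sF(\rho)}|\sum_i\sigma_if(\xi_i)|$ for independent random signs $\sigma_i$. Replacing the signs by standard Gaussian variables costs a factor $\sqrt{\pi/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dv}]
Put $U(v)=(Z(v)-\E Z(v))^2/(4\sigma^2)$. As $Z(v)$ is a $\sigma$-Lipschitz function of $g$, Gaussian concentration gives $\E e^{U(v)}\leq\sqrt2$. The Donsker-Varadhan inequality gives $\int U\de Q\leq H+\log\int e^U\de\lambda$ for all admissible $Q$. By Jensen's inequality, the right-hand side has mean at most $H+\log\sqrt2$. Finally, $Z^2\leq2m^2+8\sigma^2U$.
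\end{proof}

\subsection{Sample Complexity}

The next proof reduces the problem to estimating a total variation distance, as \citet{NWR} do for Wasserstein distances. It then uses priors with matching moments, a method going back to \citet{Lepski}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Constants may depend on $p$ and $s$. Let $\XX$ consist of two points at distance $2^{-1/s}$, with masses $m$ and $1-m$, and let $\YY$ be a single point. Then $\EGW=2^{1-p/s}m(1-m)$, and the two-point method gives the lower bound $n^{-1/2}$. This proves the theorem when $s\leq2$, and also when $r\log n$ exceeds any given constant. So assume that $s>2$ and that $r\log n$ is small.

\emph{Step 1: The spaces.} Let $N\leq n$ be a large power of $4$, chosen in Step~4, and put $h=N^{-1/s}$. Let $M$ be the $N\times N$ Kronecker power of the $4\times4$ matrix with $1$ on the diagonal and $-1$ elsewhere. Then $M$ is symmetric with unit diagonal, and $M^2=N\cdot\mathrm{Id}$. For distinct $x,x'\in\{1,\dots,N\}$ put $d(x,x')=1$ if $M_{xx'}=-1$, and $d(x,x')=1/2$ otherwise. This defines a metric. Let $\XX=\YY=\{1,\dots,N\}$ and $d_\XX=hd$. Put $d_\YY=hd$ if $p=1$, and $d_\YY=d$ if $p>1$. Then (MM) holds with $A=1$.

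Writing $a=d(x,x')$ and $b=d(y,y')$, we claim that
\begin{equation}\label{eq:R}
k=f_1(a)+f_2(b)+R(a,b),\qquad|f_1|\lesssim h,\qquad R(a,b)\asymp h\,\mathbf 1\{a\neq b\}.
\end{equation}
For $p=1$ take $f_1=f_2=0$. For $p>1$ put $\ell(a,b)=|ha-b|^p$ and $f_i(a)=\int_0^a\partial_i\ell(t,t)\de t$. Then
\[
R(a,b)=hp(p-1)\int_b^a\!\int_b^t|ht-v|^{p-2}\de v\de t\lesssim h .
\]
If $a\neq b$, the integral extends over a triangle of area at least $1/8$, and the part where $|ht-v|<1/32$ has area at most $1/16$. This proves \eqref{eq:R}.

\emph{Step 2: Comparison with total variation.} Let $\nu$ be uniform. Consider $\mu$ with $|\mu(x)-1/N|\leq1/(2N)$ for all $x$, and put $\tau=\frac12\|\mu-\nu\|_1$. Define
\begin{align*}
F(\mu)&=\EGW(\mu,\nu)-\iint f_1(d)\de\mu\de\mu-\iint f_2(d)\de\nu\de\nu-\eps\log N\\
&=\inf_{\pi\in\Pi(\mu,\nu)}\iint R\de\pi\de\pi+\eps\bigl(I(\pi)-\log N\bigr).
\end{align*}
A maximal coupling shows that $F(\mu)\leq C_1h\tau$, because $I(\pi)\leq\log N$.

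For a lower bound, let $(X,Y)\sim\pi$, and let $t$ be the smallest value of $\mathbb P(X\neq S(Y))$ over maps $S$. The masses of $S(Y)$ are multiples of $1/N$, and $1/N$ is a nearest such multiple to each $\mu(x)$. Hence $t\geq\tau$. Since $M$ has operator norm $\sqrt N$,
\[
\sum\pi_{xy}\pi_{x'y'}M_{xx'}M_{yy'}\leq N\sum_{x,y}\pi_{xy}^2\leq\sum_y\max_x\pi_{xy}=1-t .
\]
So $M_{xx'}\neq M_{yy'}$ with probability at least $t/2$ under $\pi\otimes\pi$. By \eqref{eq:R}, $\iint R\de\pi\de\pi\geq2c_1ht$ for some $c_1>0$. Next, $\KL(\mu\mid\nu)\leq N\|\mu-\nu\|_2^2\leq\tau$, and Fano's inequality gives
\[
\log N-I(\pi)\leq\KL(\mu\mid\nu)+t\log(eN/t)\leq t\log(e^2N/\tau).
\]
We conclude that
\begin{equation}\label{eq:Flow}
F(\mu)\geq c_1h\tau\qquad\text{if }\tau\geq n^{-2}\text{ and }6\eps\log n\leq c_1h .
\end{equation}

\emph{Step 3: Two priors.} Put $L=\log_2N+3$ and $w=\beta^2/L^4$, where $\beta\in(0,1]$ is a constant with $5\beta C_1\leq c_1/16$. On polynomials of degree at most $L$, with the uniform norm on $[0,1]$, the functional $P\mapsto(P(w)-P(0))/w$ has norm at most $2L^2$ by Markov's polynomial inequality. By the Hahn-Banach theorem it is represented by a signed measure $\zeta^+-\zeta^-$ on $[0,1]$ whose two parts have the same mass $m\leq L^2$. The probability measures
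\[
\Lambda_0=\frac{\delta_0+w\zeta^+}{1+wm},\qquad\Lambda_1=\frac{\delta_w+w\zeta^-}{1+wm}
\]
have equal moments up to order $L$. Under hypothesis $i\in\{0,1\}$, let $U_1,\dots,U_{N/2}$ be i.i.d.\ and symmetric with $U_j^2\sim\Lambda_i$. Group the points of $\XX$ into pairs. Let $\mu$ give the points of pair $j$ the masses $(1\pm\theta U_j)/N$, where $\theta=\frac12\sqrt{N/n}$. Then $\tau=\frac\theta N\sum_j|U_j|$.

Under hypothesis $0$ we have $\E|U_j|\leq wL^2=\beta\sqrt w$. So $\tau\leq5\beta\theta\sqrt w$ with probability at least $0.9$. Under hypothesis $1$ we have $|U_j|=\sqrt w$ with probability at least $1/2$. So, for large $N$, $\tau\geq\theta\sqrt w/8\geq n^{-2}$ with probability at least $0.9$. If $6\eps\log n\leq c_1h$, Step~2 shows that the values of $F$ on these two events are separated by $c_1h\theta\sqrt w/16$.

The pair labels of the observations have the same law under both hypotheses. Condition on them, and let $n_j$ be the number of observations in pair $j$. The data from different pairs are then independent. Within pair $j$, the signs $\sigma_i$ of the observations have density $\E\prod_i(1+\theta U_j\sigma_i)$ with respect to fair signs. By Parseval's identity, the squared $L^2$-distance between the two densities is at most $\sum_{l>2L}\binom{n_j}l\theta^{2l}$. Since $\E\binom{n_j}l\leq(2n/N)^l$, this has mean at most $\sum_{l>2L}2^{-l}=4^{-L}$. The two laws of the whole sample are therefore within total variation distance $N2^{-L}/4=1/32$.

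\emph{Step 4: Conclusion.} Thresholding an estimator of $F$ gives a test between the two hypotheses. By Step~3, the maximal risk of any such estimator is at least a constant times
\[
h\theta\sqrt w\asymp\frac{h\sqrt{N/n}}{\log^2N}=\frac{n^{-1/2}h^{1-s/2}}{\log^2N}.
\]
An estimator of $\EGW(\mu,\nu)$ yields one of $F(\mu)$ after subtracting $\iint f_1(d)\de\hmu\de\hmu$ and known constants. This adds a risk of order $hn^{-1/2}$, which is negligible for large $N$. Finally, let $N$ be the largest power of $4$ with $N^{-1/s}\geq\max\{n^{-1/s},6\eps\log n/c_1\}$. Then $N\leq n$, the condition on $\eps$ in \eqref{eq:Flow} holds, and $h\lesssim r\log n$. In particular $N$ is large, and the theorem follows.
\end{proof}

\subsection{Distributional Limit}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Constants may depend on $\eps$. Choose increasing finite partitions of $\XX$ and $\YY$ that generate the Borel $\sigma$-fields and whose cells have null boundaries under $\mu$ and $\nu$. A \emph{step function} of level $j$ is constant on products of cells of the $j$-th partitions. Let $E_j$ denote conditional expectation onto such functions, under products of $\mu$ and $\nu$, with value $0$ on null cells. Put $k_j=E_jk$, so that $\eta_j=\int|k-k_j|\de(\mu\otimes\nu)^{\otimes2}\to0$. Write $c_\pi^j$ for the linearized cost of $k_j$. Put $\bar\mu_n=(\mu+\hmu)/2$, $\bar\nu_n=(\nu+\hnu)/2$ and $\lambda_n=\bar\mu_n\otimes\bar\nu_n$.

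Call a plan \emph{admissible} if it is $(\eps/n)$-optimal for a pair of marginals on the segment from $(\mu,\nu)$ to $(\hmu,\hnu)$. Comparison with the product plan shows that it satisfies $I(\pi)\leq2/\eps+1$. Let $\sA_n$ be the set of pairs $(\phi,\psi)$ such that, for one admissible $\pi$, the function $\phi$ is a first potential and $\psi$ is a second potential for the cost $c_\pi$. The marginals for these two potentials may differ, and are arbitrary elements of $[\mu,\hmu]\times[\nu,\hnu]$. The set $\sA_n$ contains $\sA^*=\{(\phi_\pi,\psi_\pi):\pi\in\Pi^*\}$. Define
\[
\GG_n(\phi,\psi)=\sqrt n\int\phi\de(\hmu-\mu)+\sqrt n\int\psi\de(\hnu-\nu),
\]
and let $S_n$ be the statistic in the theorem. Proposition~\ref{prop:stab}, applied in both directions, gives
\begin{equation}\label{eq:sandwich}
\inf_{\sA_n}\GG_n\leq S_n\leq\sup_{\sA_n}\GG_n .
\end{equation}
Each second component in $\sA_n$ has the form
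\begin{equation}\label{eq:form}
\psi(y)=-\eps\log\int h\,e^{-c_\pi(\cdot,y)/\eps}\de\bar\mu_n,\qquad0\leq h\leq C,\quad\int h\de\bar\mu_n\geq1/C .
\end{equation}
Replacing $c_\pi$ by $c_\pi^j$ defines uniformly bounded step functions $\psi^j$. Define $\phi^j$ in the same way. We will use the standard inequality
\begin{equation}\label{eq:ui}
Q(A)\leq\frac{\KL(Q\mid\lambda)+\log2}{\log(1/\lambda(A))}.
\end{equation}

\emph{Step 1: Finite-rank approximation.} We claim that
\begin{equation}\label{eq:rank}
\lim_{j\to\infty}\limsup_{n\to\infty}\ \E\sup_{\sA_n}\bigl|\GG_n(\phi-E_j\phi,\psi-E_j\psi)\bigr|=0 .
\end{equation}
By symmetry it suffices to treat $\psi$. With $f=\psi-\psi^j$ we have $\psi-E_j\psi=f-E_jf$ on non-null cells. Let $Y_i^*$ be either $Y_i$ itself or a fresh draw from $\nu$ conditioned on the cell of $Y_i$. In the second case, $E_jf(Y_i)$ is the conditional mean of $f(Y_i^*)$ given the data. By Jensen's inequality, it suffices to bound the empirical process of $f$ over the sample $(Y_i^*)$ in both cases.

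Condition on $X_1,\dots,X_n$ and apply Lemma~\ref{lem:sym} to the i.i.d.\ pairs $(Y_i,Y_i^*)$. We must bound the mean of $n^{-1/2}\Gamma(\{(f(Y_i^*))_i\})$; call this quantity the \emph{width} of the class of functions $f$. Now $h$ ranges over \eqref{eq:form}, and $\pi$ over $\KL(\pi\mid\lambda)\leq2/\eps+1+\log6$. Here $\lambda=\bar\mu_n\otimes\rho$, and $\rho$ is the mixture of Lemma~\ref{lem:sym} for the sample $(Y_i)$.

By Lemma~\ref{lem:dv} and (G1), for $a\in\mathbb N$ and $\chi\in C^1([-2a,2a])$, the functions
\begin{equation}\label{eq:mono}
y\mapsto\int h(x_1)\cdots h(x_a)\,\chi\Bigl(\sum_{t\leq a}c_\pi(x_t,y)\Bigr)\,\bar\mu_n^{\otimes a}(\mathrm dx)
\end{equation}
have width at most $C_a\|\chi\|_{C^1}$. The same holds with $c_\pi^j$. The integral in \eqref{eq:form} is of this type and lies in a fixed compact subinterval of $(0,\infty)$. Approximate the logarithm there by a polynomial in the $C^1$-norm. By (G1), the remainder has arbitrarily small width. Expanding the polynomial gives terms \eqref{eq:mono} with $\chi(t)=e^{-t/\eps}$, and we approximate this function by a polynomial as well. Thus, up to a class of arbitrarily small width, $f$ is a finite linear combination of functions
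\[
y\mapsto\iint h(x_1)\cdots h(x_a)\,D_j(y,x,z)\,\pi^{\otimes m}(\mathrm dz)\,\bar\mu_n^{\otimes a}(\mathrm dx),
\]
with coefficients that do not depend on $j$ or $n$. Here $D_j$ is the difference between a product $\prod_{t\leq m}k((x_{i_t},y),z_t)$ and the same product for $k_j$.

Put $\sigma(x,z)^2=\frac1n\sum_iD_j(Y_i^*,x,z)^2\leq4$, and fix $\xi>0$. Split the inner integral according to whether $\sigma\leq\xi$. By Lemma~\ref{lem:dv} and the Cauchy-Schwarz inequality, the width of the last class is at most
\[
C_{a,m}\Bigl(\xi+\int\sup_\pi\pi^{\otimes m}\{\sigma(x,\cdot)>\xi\}^{1/2}\,\bar\mu_n^{\otimes a}(\mathrm dx)\Bigr).
\]
Terms with a repeated sample index have weight $O(1/n)$, so $\E\iint\sigma^2\de\lambda^{\otimes m}\de\bar\mu_n^{\otimes a}\leq C_m(\eta_j+1/n)$. By Markov's inequality and \eqref{eq:ui}, the mean of the integral in the last display vanishes as $n\to\infty$ and then $j\to\infty$. This proves \eqref{eq:rank}.

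\emph{Step 2: Consistency.} We claim that, almost surely, the distance from $(\phi,\psi)$ to $\sA^*$ tends to $0$ uniformly over $\sA_n$. Distances are taken in $L^1(\mu)\times L^1(\nu)$, modulo constants.

Almost surely, $\hmu\to\mu$ and $\hnu\to\nu$ weakly, and $\int|k-k_j|\de\lambda_n^{\otimes2}\to\eta_j$ for every $j$. The last statement follows from the bounded differences inequality and the Borel-Cantelli lemma. We work on this event. Admissible plans have bounded $\KL(\pi\mid\lambda_n)$. Hence \eqref{eq:ui} and \eqref{eq:form} show that
\begin{equation}\label{eq:small}
\iint|k-k_j|\de\pi\de\pi,\quad\|c_\pi-c_\pi^j\|_{L^1(\lambda_n)},\quad\|\phi-\phi^j\|_{L^1(\bar\mu_n)},\quad\|\psi-\psi^j\|_{L^1(\bar\nu_n)}
\end{equation}
vanish as $n\to\infty$ and then $j\to\infty$, uniformly over admissible plans and $\sA_n$. In particular, $n^{-1/2}\sup_{\sA_n}|\GG_n|\to0$. By Proposition~\ref{prop:stab}, $\EGW$ converges to $\EGW(\mu,\nu)$ uniformly on the segment.

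Let $\pi_n$ be admissible along any subsequence. By tightness we may assume that $\pi_n\to\pi\in\Pi(\mu,\nu)$ weakly, and therefore on all products of cells. Lower semicontinuity of $\KL$ gives $I(\pi)\leq\liminf I(\pi_n)<\infty$. The quadratic terms converge by \eqref{eq:small}. Thus $\pi\in\Pi^*$, and in particular $\Pi^*\neq\emptyset$. Also, $c_{\pi_n}^j\to c_\pi^j$ uniformly for each $j$, and $c_\pi^j\to c_\pi$ in $L^1(\mu\otimes\nu)$.

Let $(\phi_n,\psi_n)$ be the potentials for $c_{\pi_n}$ and any marginals in $[\mu,\hmu]\times[\nu,\hnu]$. Along a further subsequence, $(\phi_n^j,\psi_n^j)$ converges uniformly to a pair of step functions $(\phi_\infty^j,\psi_\infty^j)$, for every $j$. By \eqref{eq:small}, these pairs form a Cauchy sequence in $L^1(\mu)\times L^1(\nu)$, and its limit $(\phi_\infty,\psi_\infty)$ is also the limit of $(\phi_n,\psi_n)$. In the equations \eqref{eq:schr} for $(\phi_n,\psi_n,c_{\pi_n})$, substitute the step functions $(\phi_\infty^j,\psi_\infty^j,c_\pi^j)$, and then replace the marginals by $\mu$ and $\nu$. By \eqref{eq:small} and convergence on cells, the error in $L^1(\mu)\times L^1(\nu)$ vanishes as $n\to\infty$ and then $j\to\infty$. So $(\phi_\infty,\psi_\infty)$ solves \eqref{eq:schr} for $(c_\pi,\mu,\nu)$ almost everywhere. By Theorem~\ref{thm:dual} it equals $(\phi_\pi,\psi_\pi)$ modulo constants. This applies to each of the two choices of marginals in the definition of $\sA_n$, and the claim follows.

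\emph{Step 3: Conclusion.} For fixed $j$, the functional $(\phi,\psi)\mapsto\GG_n(E_j\phi,E_j\psi)$ vanishes on constants and has norm $O_{\mathbb P}(1)$ on $L^1(\mu)\times L^1(\nu)$. Hence \eqref{eq:sandwich}, \eqref{eq:rank} and Step~2 give
\begin{equation}\label{eq:sandwich2}
\inf_{\sA^*}\GG_n-o_{\mathbb P}(1)\leq S_n\leq\sup_{\sA^*}\GG_n+o_{\mathbb P}(1).
\end{equation}
For the same reason, $\GG_n$ is asymptotically equicontinuous on $\sA^*$, which is totally bounded by \eqref{eq:small}. So $\GG_n$ converges weakly to $\GG$ \citep[Theorems~1.5.4 and~1.5.7]{VW}.

To improve the upper bound, fix $\pi\in\Pi^*$. Let $f_1,f_2,\dots$ be measurable functions from $\XX\times\YY$ to $[0,1]$ that separate probability measures, and put
\[
\tilde k(z,z')=k(z,z')+\sum_{m\geq1}2^{-m}\Bigl(f_m(z)-\int f_m\de\pi\Bigr)\Bigl(f_m(z')-\int f_m\de\pi\Bigr).
\]
This adds to $J$ a nonnegative term that vanishes only at $\pi$, and it does not change $c_\pi$. For $\tilde k$, the population value is thus the same, the empirical value is at least as large, and $\pi$ is the only minimizer. Applying \eqref{eq:sandwich2} to $(\tilde k/2,\eps/2)$ gives $S_n\leq\GG_n(\phi_\pi,\psi_\pi)+o_{\mathbb P}(1)$. Take the minimum over finer and finer finite nets of $\sA^*$ and use equicontinuity. This yields $S_n=\inf_{\sA^*}\GG_n+o_{\mathbb P}(1)$, and the continuous mapping theorem completes the proof.
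\end{proof}

\section{Gaussian Complexities}\label{app:gauss}

Facts (G1)--(G3) are classical \citep[Chapter~3]{LT}. Fact (G4) is Theorem~2 of \citet{Maurer}. All constants are universal.

\begin{itemize}
\item[(G1)] If $f_1,\dots,f_n$ are $\Lambda$-Lipschitz real functions that vanish at $0$, and $T\subseteq\R^n$, then $\Gamma(\{(f_i(t_i))_i:t\in T\})\leq2\Lambda\,\Gamma(T)$.
\item[(G2)] If $f$ is $1$-Lipschitz on $T$ for the Euclidean norms, then $G(f(T))\leq G(T)$. Moreover, $\Gamma(T)\leq2G(T)+\|t\|_2$ for any $t\in T$.
\item[(G3)] If $Z_1,\dots,Z_N$ are centered Gaussian variables with standard deviation at most $\sigma$, then $\E\max_i|Z_i|\leq\sigma\sqrt{2\log(2N)}$.
\item[(G4)] Let $T$ be a finite subset of a Euclidean space, and let $F$ be a finite class of maps $T\to\R^n$. Let $\mathrm{Lip}(F)$ be their largest Lipschitz constant, and put
\[
R(F)=\max_{t\neq t'}\ \E\max_{f\in F}\frac{\langle g,f(t)-f(t')\rangle}{\|t-t'\|_2}.
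\]
Then, for $F(T)=\{f(t):f\in F,\ t\in T\}$ and any $t_0\in T$,
\[
G(F(T))\lesssim\mathrm{Lip}(F)\,G(T)+\mathrm{diam}(T)\,R(F)+G(F(t_0)).
\]
\end{itemize}

\begin{lemma}\label{lem:cube}
For every finite $T\subseteq[-b,b]^N$ there is a map $v$ from $T$ to a Euclidean space with $\|v(t)-v(t')\|_2\geq\|t-t'\|_\infty$ and $G(v(T))\lesssim b\sqrt N$.
\end{lemma}

\begin{proof}
For $j\geq1$, partition the cube into $2^{jN}$ dyadic subcubes, and let $Q_j(t)$ be the one containing $t$. Assign orthonormal vectors $e_Q$ to all these subcubes. Put $v(t)=b\sum_j2^{2-j}e_{Q_j(t)}$, summing up to a level that separates the points of $T$. If $t$ and $t'$ are first separated at level $j$, then $\|t-t'\|_\infty\leq b2^{2-j}\leq\|v(t)-v(t')\|_2$. By (G3), $G(v(T))\lesssim b\sum_j2^{-j}\sqrt{jN}\lesssim b\sqrt N$.
\end{proof}

\end{document}
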